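# Optimal Sliding Mode Synchronization of Fractional-order Chaotic Systems with Persistent Gaussian Fluctuation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how accurately two Caputo systems of order $1/2<\alpha<1$ can be synchronized when the drive carries white noise of intensity $\sigma$ and the net input to the error equation is limited by a gain $\rho(t)$. The least possible almost sure error envelope, over all nonanticipating controllers, is
$$\frac{(2\alpha-1)^{\alpha-1}}{2^\alpha\,\Gamma(\alpha+1)}\;\sigma^{2\alpha}\rho(t)^{1-2\alpha}\Big(\log\int_0^t\rho^2\,ds\Big)^{\alpha}.$$
For constant gains and a wide class of growing gains, a memoryless sliding mode controller attains this envelope, including its constant. The same controller attains the optimal mean-square order. Mean-square synchronization is possible exactly when $\rho\to\infty$, and almost sure synchronization exactly when $\rho(t)/(\log t)^{\alpha/(2\alpha-1)}\to\infty$. The results are applied to the Chen–Lü pair and, without any model compensation, to Lorenz systems.

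**Keywords**

Synchronization, Caputo derivative, chaotic system, white noise, sliding mode control, optimal gain

## 1. Introduction

Synchronization asks a controlled response system to reproduce the motion of a drive system. For fractional-order chaotic systems, sliding mode control is a standard way to achieve it. Active, second-order and fuzzy designs are given in [1–3]. Their robustness comes from a switching term that dominates a bounded disturbance. White noise cannot be dominated in this way.

Xu and Wang [4] treated a drive excited by white noise, using a fractional integral sliding surface and constant gains. Theorem 1 of their preprint asserts that the error tends to zero in mean square, while the journal version speaks of practical synchronization. We show that the preprint's assertion fails for persistent noise. The natural questions are then which gains give true synchronization, and what the best possible error is.

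Related work does not answer these questions. Zhang, Huang and Wang [5] obtain mean-square absorbing sets for tempered Caputo equations. Linear–quadratic control of stochastic Volterra equations, without amplitude limits, is solved in [6,7]. Large deviations on a fixed time interval are studied in [8]. Autran [9] finds small-cost asymptotics for tracking fractional Brownian motion under proportional costs.

The closest results in spirit concern integer-order dynamics. They are the optimality of bang-bang control [10], the almost sure convergence criteria for fading noise [11,12], and the logarithmic growth law for a queue fed by fractional Brownian motion [13]. In our problem the control itself passes through the singular memory kernel. To our knowledge, neither the optimal envelope nor the gain threshold was known in this setting.

Our aim is to obtain both, with lower bounds valid for every controller. The noise intensity may depend on the state, and the orders may be incommensurate. The main step is a pathwise barrier whose failure probability has the exact exponential rate, uniformly in the length of the past. It combines the Caputo extremum principle [14] with the polygonal approximation familiar from Schilder's theorem.

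Section 2 formulates the problem. Section 3 gives the controller and proves its optimality. Section 4 treats two examples, and Section 5 concludes.

## 2. System description and problem formulation

The drive and response systems are
$$D^{\boldsymbol\alpha}x=f_1(x)+h(x,t)\dot W,\qquad D^{\boldsymbol\alpha}y=f_2(y)+u. \tag{1}$$
Here $x,y\in\mathbb R^n$ have deterministic initial values, $f_1,f_2$ are locally Lipschitz, and $W$ is a vector Brownian motion for a filtration $(\mathcal F_t)$. The matrix $h$ is bounded, and the Caputo orders satisfy $1/2<\alpha_i<1$. For $\alpha_i\le1/2$ the kernel below is not square integrable, and persistent noise gives no function-valued solution.

We assume that the drive has a global continuous adapted solution. A *controller* is any progressively measurable $u$ with locally bounded paths for which the response is global. It may use the whole past of the noise.

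Put $e=y-x$ and $F=f_2(y)-f_1(x)$, and call $w=F+u$ the *net input*. We fix one component and drop its index. With $g(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $I^\alpha q(t)=\int_0^tg(t-s)q(s)\,ds$, the error satisfies
$$e=e(0)+I^\alpha w+\xi,\qquad \xi(t)=\int_0^tg(t-s)\,dM(s), \tag{2}$$
where $M=-\int h_i\,dW$ and $h_i$ is the corresponding row of $h$. Fix $\sigma>0$ and $\sigma_0\ge0$ such that
$$\sigma_0\le|h_i(x,t)|\le\sigma .$$
We write $D^\alpha Z=q$ when $Z=Z(0)+I^\alpha q$ with $q$ locally bounded, and $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm.

A *gain* is a positive, continuous, nondecreasing function $\rho$ on $[0,\infty)$. Define
$$N(t)=2+\int_0^t\rho^2ds,\qquad \Lambda(t)=\rho(t)^{1-2\alpha}(\log N(t))^\alpha,\qquad c_\alpha=\frac{(2\alpha-1)^{\alpha-1}}{2^\alpha\Gamma(\alpha+1)}.$$
The problem is to make $e$ as small as possible subject to $|w|\le\rho$. Section 4.2 treats the constraint $|u|\le\rho$.

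## 3. Sliding mode controller design and analysis

### 3.1 Controller design

We take $e=0$ as the sliding surface and use a boundary layer, as in [15], of width $1/\rho$. With $\operatorname{sat}(s)=\max\{-1,\min\{s,1\}\}$, set in each component
$$u=-F-\rho(t)\operatorname{sat}\big(\rho(t)e\big). \tag{3}$$
The net input is then Lipschitz in $e$, so Picard iteration gives a unique global adapted solution of (2). It satisfies $|w|\le\rho$ and the reaching condition
$$w(t)\operatorname{sgn}e(t)\le-\rho(t)\quad\text{whenever }|e(t)|>1/\rho(t). \tag{4}$$
The upper bounds use only (4). They therefore also cover the ideal relay, and any design that dominates an uncertain $F$ instead of cancelling it.

A gain is called *regular* if it is $C^1$ on $(0,\infty)$ and
$$A:=\sup_{t>0}\,t\rho'(t)/\rho(t)^2<\infty .$$
Constant, logarithmic, polynomial and exponential gains are regular.

### 3.2 Basic estimates

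Fix $\gamma=(3-2\alpha)/4$, so that $1-\alpha<\gamma<1/2$. Positive constants $c,C$ may change from line to line. In this subsection they depend only on $\alpha$ unless stated otherwise.

**Lemma 1** Let $D^\alpha Z=q$ on $[0,T]$.

(a) If $Z$ is scalar, $Z(0)\le0$, and $q\le0$ a.e. on $\{Z>0\}$, then $Z\le0$.

(b) Let $Z$ be vector-valued, and let $\psi>0$ have a bounded derivative $D^\alpha\psi$, with $|Z(0)|\le\psi(0)$. If $Z\cdot q/|Z|\le D^\alpha\psi-1$ a.e. on $\{|Z|>\psi\}$, then $|Z|\le\psi$.

*Proof* For $0<a<t$ put
$$k(s)=\frac{\sin\pi\alpha}{\pi}\,\frac{(t-a)^\alpha}{(a-s)^{\alpha}(t-s)},\qquad s<a.$$
We have $\int_{-\infty}^ak=1$ and $\int_r^ak(s)g(s-r)\,ds=g(t-r)$ for $r<a$. Both identities reduce to $\int_0^\infty v^{-\alpha}(1+v)^{-1}dv=\pi/\sin\pi\alpha$. For the second, substitute $v=(a-s)(t-r)/((s-r)(t-a))$. Extending $Z$ by $Z(0)$ to negative times, Fubini's theorem gives
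$$Z(t)=\int_{-\infty}^ak(s)Z(s)\,ds+\int_a^tg(t-s)q(s)\,ds .$$
Hence, if a scalar $Z$ satisfies $Z(s)<Z(t)$ for all $s<t$, then $q$ cannot be a.e. nonpositive on a left neighbourhood of $t$.

For (a), apply this at the first point where $Z$ attains a positive maximum. For (b), let $t$ be the first point where $|Z|-\psi$ attains a positive maximum, and put $\nu=Z(t)/|Z(t)|$. Apply the same observation to $\nu\cdot Z-\psi$. Since $q$ is bounded and $Z$ is continuous, the derivative of this function is at most $-1/2$ a.e. near $t$, a contradiction. □

Extend $M$ by zero to negative times. Integration by parts gives the continuous version
$$\xi(s)=\int_0^\infty\big(M(s)-M(s-r)\big)\,|g'(r)|\,dr,\qquad |g'(r)|=Cr^{\alpha-2}. \tag{5}$$
Let $[M]_I$ be the $\gamma$-Hölder seminorm on an interval $I$, and let $\xi^*(t)=\sup_{s\le t}|\xi(s)|$.

**Lemma 2** If $I$ has length at most $T$, then for all $a>0$,
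$$\mathbb P\big([M]_I>a\sigma T^{1/2-\gamma}\big)\le Ce^{-ca^2},\qquad \mathbb P\big(\xi^*(T)>a\sigma T^{\alpha-1/2}\big)\le Ce^{-ca^2}.$$
In particular, $\xi^*(t)=o(t^\alpha)$ almost surely.

*Proof* By scaling take $T=\sigma=1$, and assume $a\ge1$. By the exponential martingale inequality, the probability that some dyadic increment of some level $j$ exceeds $a2^{-j\gamma}$ is at most
$$\sum_{j\ge0}2^{j+1}\exp\big(-a^22^{j(1-2\gamma)}/2\big)\le Ce^{-a^2/4}.$$
Otherwise dyadic chaining gives $[M]_I\le Ca$. The second bound follows from (5), and the last claim from the Borel–Cantelli lemma along $T=2^j$. □

The next inequality is the source of the constant $c_\alpha$.

**Lemma 3** For $\mu>0$ and $m\in L^2(0,\infty)$,
$$\int_0^\infty g(r)\,(m(r)-\mu)_+\,dr\le c_\alpha\,\mu^{1-2\alpha}\Big(\frac12\int_0^\infty m^2\Big)^\alpha .$$

*Proof* Assume $m\ne0$. For $\lambda>0$ we have
$$g(m-\mu)_+\le \frac{m^2}{2\lambda}+\Big(\frac{\lambda g^2}2-\mu g\Big)_+ .$$
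Take $T=(2\alpha-1)\int m^2/(4\mu^2)$ and $\lambda=2\mu\Gamma(\alpha)T^{1-\alpha}$. The last term is then supported on $(0,T]$. The two terms integrate to $\alpha$ and $1-\alpha$ times $\mu T^\alpha/((2\alpha-1)\Gamma(\alpha+1))$, respectively. Their sum is the stated bound. □

**Proposition 1** For each $\varepsilon\in(0,1]$ there are $\delta\in(0,1)$ and $C_\varepsilon$, depending only on $\alpha$ and $\varepsilon$, with the following property. Given $\bar\rho,z>0$, put
$$\tau=\sigma^2z/\bar\rho^2,\qquad L=\bar\rho\tau^\alpha=\sigma^{2\alpha}\bar\rho^{1-2\alpha}z^\alpha .$$
For each $t\ge\tau$ there is an event $G$, depending only on $M$, with $\mathbb P(G^c)\le C_\varepsilon e^{-z}$. On $G$, suppose that for some $\ell\in[\tau,t]$:

(i) $w\operatorname{sgn}e\le-\bar\rho$ at a.e. time in $[t-\ell,t]$ at which $|e|>\delta L$;

(ii) $|e|\le\delta\bar\rho\,\ell^\alpha$ on $[0,t-\ell]$.

Then $|e|\le(c_\alpha+\varepsilon)L$ on $[t-\tau,t]$.

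*Proof* We may assume $z\ge1$. Divide time by $\tau$, and divide $e,w,M$ by $L,\bar\rho,\bar\rho\tau$, respectively. This preserves (2) and reduces the claim to
$$\bar\rho=\tau=L=1,\qquad d\langle M\rangle\le ds/z .$$
For $s\le t$ put $R(s)=1+t-s$ and $\Delta(s)=R(s)^{1-\alpha}$. The number $\delta$ is fixed in Step 4.

*Step 1: a modulus of continuity.* For each integer $k\ge1$, all intervals $[s-\Delta(s),s]$ with $k\le R(s)<k+1$ lie in one interval of length at most $3k^{1-\alpha}$. Apply Lemma 2 there, with $a$ a large multiple of $\sqrt z\,k^{(1-\alpha)/4}$. Outside an event of probability at most $C\sum_k\exp(-zk^{(1-\alpha)/2})\le Ce^{-z}$, we obtain
$$|M(s)-M(s-r)|\le Cr^\gamma\Delta(s)^{3/4-\gamma}\qquad(s\le t,\ 0\le r\le\Delta(s)). \tag{6}$$

*Step 2: smoothing on a graded mesh.* Let $0<\theta\le1/3$. Put $s_0=t$ and $s_j=s_{j-1}-\theta\Delta(s_{j-1})$. Let $s_J$ be the last nonnegative node, and move it to $0$. The block $[s_j,s_{j-1}]$ has length $d_j$ with
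$$\theta\Delta(s_{j-1})\le d_j\le3\theta\Delta(s_{j-1}),$$
and $\Delta$ varies by at most a factor of $2$ on it.

Let $\bar M$ be the polygonal interpolant of $M$, extended by zero to negative times. Let $m=\bar M'$, with value $m_j$ on block $j$, and put $Y=M-\bar M$. By (6),
$$|m(s)|\le C\theta^{\gamma-1}\Delta(s)^{-1/4},\qquad |Y(s)|\le C\theta^\gamma\Delta(s)^{3/4}. \tag{7}$$
The function $\Delta$ is decreasing, and $\Delta(s-r)\le\Delta(s)+r^{1-\alpha}$. Thus (6) and (7) give
$$|Y(s)-Y(s-r)|\le\begin{cases}Cr^\gamma\Delta(s)^{3/4-\gamma},& r\le\theta\Delta(s),\\[2pt] C\theta^\gamma\big(\Delta(s)^{3/4}+r^{3(1-\alpha)/4}\big),& r>\theta\Delta(s).\end{cases}$$
The remainder $\eta=\xi-I^\alpha m$ is given by (5) with $Y$ in place of $M$. Integrating the last bound against $r^{\alpha-2}$ yields
$$|\eta(s)|\le C\theta^{\gamma+\alpha-1}\Delta(s)^{\alpha-1/4}.$$
Since $\gamma+\alpha>1$, we can fix $\theta=\theta(\alpha,\delta)$ so that
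$$|\eta(s)|\le\delta R(s)^{1/2}\qquad(0\le s\le t). \tag{8}$$
Every block has length at least $\theta$. By (7), there is therefore $J_0=J_0(\alpha,\delta)$, independent of $t$ and $z$, such that $|m_j|\le1/2$ for all $j>J_0$.

*Step 3: the energy of the recent blocks.* Put $X_j=\sqrt{d_j}\,m_j$. For real $\lambda$,
$$\mathbb E[e^{\lambda X_j}\mid\mathcal F_{s_j}]\le e^{\lambda^2/(2z)}.$$
Averaging over a centred Gaussian $\lambda$ of variance $bz$, where $0<b<1$, gives $\mathbb E[e^{bzX_j^2/2}\mid\mathcal F_{s_j}]\le(1-b)^{-1/2}$. Take $b=1/(1+\delta)$. Successive conditioning and Markov's inequality show that
$$\frac12\sum_{j\le\min(J_0,J)}d_jm_j^2\le1+\delta \tag{9}$$
outside an event of probability at most $(1-b)^{-J_0/2}e^{-z}$. Let $G$ be the event on which (6) and (9) hold.

*Step 4: the barrier.* Put
$$\varphi(s)=2\delta R(s)^{1/2}+\delta\ell^\alpha\min\{1,(t-s)/\ell\}.$$
On $[0,t]$,
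$$D^\alpha\varphi\ge-\frac{\delta}{\Gamma(1-\alpha)}\int_0^\infty\frac{dr}{r^\alpha(1+r)^{1/2}}-\frac{\delta}{\Gamma(2-\alpha)}=:-C_1\delta ,$$
where the integral converges because $1/2<\alpha<1$. Take $\delta$ so small that $\mu:=1-C_1\delta\ge1/2$, and define
$$Z=e-\eta,\qquad \psi=\varphi+I^\alpha(m-\mu)_+ .$$
Then $D^\alpha Z=w+m$.

By (ii) and (8), $Z\le\psi$ on $[0,t-\ell]$. At any later time at which $Z>\psi$, (8) gives $e>\delta$. By (i), at almost all such times $w\le-1$, and so
$$D^\alpha(Z-\psi)\le-1+m-(m-\mu)_++C_1\delta\le0 .$$
Lemma 1(a) gives $Z\le\psi$ on $[0,t]$.

The function $(m-\mu)_+$ vanishes outside the first $J_0$ blocks. Lemma 3, (8), (9) and $\ell\ge1$ therefore give, for $s\in[t-1,t]$,
$$e(s)\le(3\sqrt2+1)\delta+c_\alpha(1-C_1\delta)^{1-2\alpha}(1+\delta)^\alpha .$$
Fix $\delta$ so that the right side is at most $c_\alpha+\varepsilon$. The same argument applies to $-e$. □

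**Proposition 2** Let $\sigma_0>0$. Given $\bar\rho,z>0$, put
$$\tau=\frac{(2\alpha-1)\sigma_0^2z}{2\bar\rho^2},\qquad L_0=c_\alpha\sigma_0^{2\alpha}\bar\rho^{1-2\alpha}z^\alpha,$$
and let $t\ge\tau$. The following hold for every controller.

(a) For $0<\varepsilon<1/2$ there is an event $H\in\mathcal F_t$ with $\mathbb P(H\mid\mathcal F_{t-\tau})\ge c'e^{-z}$, where $c'>0$ depends only on $\varepsilon$ and $\sigma/\sigma_0$. On $H$, the bound $|w|\le\bar\rho$ on $[t-\tau,t]$ implies $|e(t)|\ge(1-2\varepsilon)L_0$.

(b) If $z=1/2$ and $\|w(s)\|_2\le\bar\rho$ on $[t-\tau,t]$, then $\|e(t)\|_2\ge L_0$.

*Proof* Write
$$e(t)=Q+X+\int_{t-\tau}^tg(t-s)w(s)\,ds,\qquad X=\int_{t-\tau}^tg(t-s)\,dM(s),$$
where $Q$ is $\mathcal F_{t-\tau}$-measurable. Put $v^2=\sigma_0^2\int_0^\tau g^2$. Direct calculation gives
$$v\sqrt{2z}=2\alpha L_0,\qquad \bar\rho\int_0^\tau g=(2\alpha-1)L_0 . \tag{10}$$
Since $\mathbb E[(Q+X)^2\mid\mathcal F_{t-\tau}]\ge v^2$, part (b) follows from (10) and Minkowski's inequality.

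For (a), let $\varsigma=1$ if $Q\ge0$ and $\varsigma=-1$ otherwise. Put $H=\{\varsigma X\ge(1-\varepsilon)v\sqrt{2z}\}$. On $H$ the claimed implication follows from (10).

By the Dambis–Dubins–Schwarz theorem [16], $\varsigma X=B(V)$. Here $B$ is a Brownian motion independent of $\mathcal F_{t-\tau}$, possibly on an enlarged space, and $v^2\le V\le v^2\sigma^2/\sigma_0^2$. Thus $H$ occurs if
$$B(v^2)\ge v+(1-\varepsilon)v\sqrt{2z}$$
and $B$ stays above $B(v^2)-v$ for a further time $v^2\sigma^2/\sigma_0^2$. These two events are independent. The first has probability at least $c(\varepsilon)e^{-z}$, and the second has a positive probability depending only on $\sigma/\sigma_0$. □

### 3.3 Synchronization analysis

**Theorem 1** Let $\rho$ be a regular gain.

(a) If (4) holds, then almost surely
$$\limsup_{t\to\infty}\frac{|e(t)|}{\Lambda(t)}\le c_\alpha\sigma^{2\alpha}. \tag{11}$$
More generally, (11) holds almost surely on the event that (4) holds for large $t$ with right side $-(1-o(1))\rho(t)$.

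(b) If (4) holds for all $t$, then for every $p\ge1$,
$$\limsup_{t\to\infty}\rho(t)^{2\alpha-1}\|e(t)\|_p\le C(\alpha,p)\big(\sigma^{2\alpha}+\rho(0)^{2\alpha-2}\big).$$

*Proof* We begin with two observations. First, suppose that after a time $t_0$ we have $w\operatorname{sgn}e\le0$ whenever $|e|>1/\rho(0)$. Apply Lemma 1(a) on $[0,t]$ to $\pm(e-\xi)$ minus the constant $\sup_{[0,t_0]}|e|+1/\rho(0)+\xi^*(t)$. This gives
$$\sup_{[0,t]}|e|\le\sup_{[0,t_0]}|e|+1/\rho(0)+2\xi^*(t). \tag{12}$$

Second, given $\varepsilon\in(0,1/2]$, choose $\kappa>0$ with $\kappa\le\rho(0)/2$ and $2A\kappa\le\varepsilon$. Put $\ell(t)=\kappa t/\rho(t)\le t/2$. Integrating $(1/\rho)'$ shows that
$$\rho(s)\ge(1-\varepsilon)\rho(t)\quad\text{for } t-\ell(t)\le s\le t. \tag{13}$$
Also, since $N(t)\le2+t\rho(t)^2$,
$$\rho(t)\ell(t)^\alpha=\kappa^\alpha t^\alpha\rho(t)^{1-\alpha},\qquad \frac{\log N(t)}{\rho(t)^2}=o(\ell(t)). \tag{14}$$

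(a) Define $t_k$ by $N(t_k)=k$. Apply Proposition 1 at $t_k$ with
$$\bar\rho_k=(1-\varepsilon)^2\rho(t_k),\qquad z_k=(1+\varepsilon)\log k,\qquad \ell=\ell(t_k).$$
For large $k$, (14) gives $\tau_k\le\ell$. Then (13) gives $\int_{t_k-\tau_k}^{t_k}\rho^2\ge\sigma^2z_k\ge1$, so $[t_{k-1},t_k]\subset[t_k-\tau_k,t_k]$. Since $\sum e^{-z_k}<\infty$, almost surely the events $G_k$ occur for all large $k$.

On the event in the statement, condition (i) holds for large $k$ by (13), because $\bar\rho_kL_k\to\infty$. Condition (ii) holds for large $k$ by (12), (14) and $\xi^*(t)=o(t^\alpha)$. Hence, on $[t_{k-1},t_k]$,
$$|e|\le(c_\alpha+\varepsilon)\sigma^{2\alpha}\bar\rho_k^{1-2\alpha}z_k^\alpha,\qquad \Lambda\ge\rho(t_k)^{1-2\alpha}(\log(k-1))^\alpha .$$
Letting $k\to\infty$, and then $\varepsilon\to0$ along a sequence, proves (11).

(b) Take $\varepsilon=1/2$, $\bar\rho=\rho(t)/2$ and $\ell=\ell(t)$. Let $E_t=\{\sup_{[0,t]}|e|\le\delta\bar\rho\ell^\alpha\}$. For every $z$ with $L\ge1/(\delta\bar\rho)$,
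$$\mathbb P\big(E_t,\ |e(t)|>(c_\alpha+1)L\big)\le Ce^{-z}.$$
Indeed, this follows from Proposition 1 if $\tau\le\ell$, and the event is empty if $\tau>\ell$. Integrating the tail gives
$$\|e(t)\mathbf 1_{E_t}\|_p\le C(\alpha,p)\big(\sigma^{2\alpha}\rho(t)^{1-2\alpha}+\rho(t)^{-1}\big).$$

For the complement we allow constants to depend on all fixed data. By (12) with $t_0=0$, (14) and Lemma 2, for large $t$,
$$\mathbb P(E_t^c)\le C\exp(-ct\rho(t)^{2-2\alpha}),\qquad \|e(t)\|_{2p}\le Ct^{\alpha-1/2}.$$
The Cauchy–Schwarz inequality gives $\|e(t)\mathbf 1_{E_t^c}\|_p=o(\rho(t)^{1-2\alpha})$. Finally, $\rho(t)^{-1}\le\rho(0)^{2\alpha-2}\rho(t)^{1-2\alpha}$. □

**Theorem 2** Let $\sigma_0>0$, let $\rho$ be any gain, and consider any controller.

(a) Almost surely on the event $\{\limsup_{t\to\infty}|w(t)|/\rho(t)\le1\}$,
$$\limsup_{t\to\infty}\frac{|e(t)|}{\Lambda(t)}\ge c_\alpha\sigma_0^{2\alpha}.$$

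(b) If $\|w(t)\|_2\le\rho(t)$ for all large $t$, then for all large $t$,
$$\|e(t)\|_2\ge2^{-\alpha}c_\alpha\sigma_0^{2\alpha}\rho(t)^{1-2\alpha}.$$

*Proof* Part (b) is Proposition 2(b) with $\bar\rho=\rho(t)$.

For (a), define $t_k$ by $N(t_k)=k^{1+\varepsilon}$. Apply Proposition 2(a) at $t_k$ with $z_k=\log k$ and $\bar\rho_k=(1+\varepsilon)\rho(t_k)$. For large $k$,
$$t_k-t_{k-1}\ge(k-1)^\varepsilon/\rho(t_k)^2\ge\tau_k .$$
Hence $\mathbb P(H_k\mid\mathcal F_{t_{k-1}})\ge c'/k$. By Lévy's conditional Borel–Cantelli lemma, almost surely infinitely many $H_k$ occur. On the stated event, all sufficiently large such $k$ satisfy
$$|e(t_k)|\ge(1-2\varepsilon)(1+\varepsilon)^{1-3\alpha}c_\alpha\sigma_0^{2\alpha}\Lambda(t_k).$$
Now let $\varepsilon\to0$ along a sequence. □

If $|h_i|\equiv\sigma$ and $\rho$ is regular, the two theorems show that controller (3) satisfies
$$\limsup_{t\to\infty}\frac{|e(t)|}{\Lambda(t)}=c_\alpha\sigma^{2\alpha}\quad\text{a.s.}, \tag{15}$$
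and that no controller with $|w|\le\rho$ does better. Thus memory in the controller cannot improve the envelope, although the plant has infinite memory. Formally, $\alpha=1$ and constant $\rho$ give the value $\sigma^2\log t/(2\rho)$ of the classical bang-bang diffusion.

**Corollary 1** Let $\sigma_0>0$ and let $\rho$ be any gain, regular or not. Among controllers with $|w|\le\rho$:

(a) $\|e(t)\|_2\to0$ is achievable if and only if $\rho(t)\to\infty$;

(b) $e(t)\to0$ almost surely is achievable if and only if $\rho(t)/(\log t)^{\alpha/(2\alpha-1)}\to\infty$.

Controller (3) achieves each goal whenever it is achievable. If the condition in (b) fails, every such controller has $\mathbb P(e(t)\to0)=0$.

*Proof* Put $b=\alpha/(2\alpha-1)$, and define $\hat\rho$ by
$$\frac1{\hat\rho(t)}=\frac1t\int_0^t\frac{ds}{\rho(s)}.$$
This is a gain with $\hat\rho\le\rho$ and $\hat\rho(t)=O(t)$. It is regular because $|t(1/\hat\rho)'|\le1/\rho(0)$. Controller (3) with gain $\rho$ satisfies (4) also for $\hat\rho$.

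If $\rho\to\infty$, then $\hat\rho\to\infty$. If $\rho/(\log t)^b\to\infty$, the same holds for $\hat\rho$, whose envelope $\Lambda$ then tends to zero. Theorem 1 proves both sufficiency statements. Theorem 2(b) gives necessity in (a).

For necessity in (b), suppose that $\rho(T_j)\le K(\log T_j)^b$ along a sequence with $T_{j+1}\ge2T_j>2$. Use Proposition 2(a) with $\varepsilon=1/4$, $\bar\rho=K(\log T_j)^b$ and $z=\frac12\log T_j$. Then $L_0$ is a positive constant independent of $j$, and $\tau\le1$ for large $j$. The interval $[T_j/2,T_j]$ contains $\lfloor T_j/2\rfloor$ disjoint windows, each with conditional probability at least $c'T_j^{-1/2}$. Lévy's lemma shows that almost surely $|e|\ge L_0/2$ at arbitrarily large times. □

For example, the gain $\rho=\log(2+t)$ synchronizes the systems in every moment, but along almost no sample path.

**Remark** The controller of [4] has net input $w=(K+A_2)e-rS-\rho\operatorname{sgn}S$, with constant matrices $K,A_2$ and constants $r,\rho>0$. Its sliding variable satisfies
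$$dS=(-rS-\rho\operatorname{sgn}S)\,dt-h\,dW,$$
up to a drift of order $t^{-\alpha}$ coming from the initial value. By Itô's formula, $\|S(t)\|_2$ is bounded for $t\ge1$. If $\|e(t)\|_2$ tended to zero, $\|w(t)\|_2$ would be bounded for large $t$, contradicting Theorem 2(b). So Theorem 1 of the preprint [4] fails for all constant gains as soon as one row of $h$ is bounded away from zero.

## 4. Examples

### 4.1 The Chen–Lü pair

The example of [4] has a Lü drive, a Chen response, $\alpha=0.9$ and $h=\operatorname{diag}(0.3,\,0.4,\,\sin t)$.

We first check that the drive is global. Its quadratic part $(0,-x_1x_3,x_1x_2)$ is orthogonal to $x$. Let $Z$ be $x$ minus its stochastic convolution. On each path and each interval $[0,T]$, there is then $C_T$ such that $Z\cdot D^\alpha Z\le C_T|Z|^2$ when $|Z|\ge1$. Apply Lemma 1(b), up to the first time at which $|Z|=2\psi$, with
$$\psi(t)=(1+|Z(0)|)\,E_\alpha\big((2C_T+1)t^\alpha\big),$$
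where $E_\alpha$ is the Mittag-Leffler function. It gives $|Z|\le\psi$, so the local solution does not blow up.

By Corollary 1, controller (3) with a common gain synchronizes this pair almost surely if and only if $\rho(t)/(\log t)^{9/8}\to\infty$. For $\rho=1+t$, (15) gives
$$\limsup_{t\to\infty}\frac{t^{0.8}|e_1(t)|}{(\log t)^{0.9}}=3^{0.9}(0.3)^{1.8}\,c_{0.9}\quad\text{a.s.}$$
The second component satisfies the same formula with $0.4$ in place of $0.3$. For the third, Theorem 1 gives the upper bound with $\sigma=1$.

### 4.2 Lorenz-type systems without model compensation

For dissipative systems the term $-F$ in (3) can be dropped, and optimality holds for the total control.

**Theorem 3** Let all orders equal $\alpha$, and let $|h_i|\equiv\sigma_i>0$. Suppose that $f_1,f_2$ are polynomials of degree at most two with
$$(x-p_j)\cdot f_j(x)\le-a|x-p_j|^2+a'\qquad(x\in\mathbb R^n,\ j=1,2) \tag{16}$$
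for some points $p_j$ and constants $a,a'>0$. Let $\rho=(1+t)^\beta$ with $\beta>0$. Then $u_i=-\rho\operatorname{sat}(\rho e_i)$ gives a global response, and almost surely
$$\limsup_{t\to\infty}\frac{t^{\beta(2\alpha-1)}|e_i(t)|}{(\log t)^\alpha}=c_\alpha(1+2\beta)^\alpha\sigma_i^{2\alpha}\qquad(i=1,\dots,n). \tag{17}$$
For any controller with $|u_i|\le\rho$ for all $i$, almost surely either the error vector is unbounded or (17) holds with "$\ge$".

*Proof* Constants may now depend on all fixed data. We first bound the drive. By Lemma 2 and the Borel–Cantelli lemma, almost surely for large $T$ the vector martingale $\int h\,dW$ has $\gamma$-Hölder seminorm at most $\log T$ on every unit subinterval of $[0,T+1]$.

Interpolate it on a uniform mesh of size $\theta\le1$, with slope $m$. As in Step 2 of Proposition 1, formula (5) shows that its stochastic convolution equals $I^\alpha m+\eta$, where on $[0,T]$
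$$|m|\le\theta^{\gamma-1}\log T,\qquad|\eta|\le C\theta^{\gamma+\alpha-1}\log T .$$
Choose $\theta$ as a negative power of $\log T$ so that $\sup_{[0,T]}|\eta|\to0$ as $T\to\infty$. For $Z=x-\eta-p_1$, condition (16) and the quadratic form of $f_1$ give
$$Z\cdot D^\alpha Z\le-a|Z|^2+a'+C|\eta|(1+|Z|)|Z|+|m||Z| .$$
Lemma 1(b), with a constant barrier, gives $\sup_{[0,T]}|x|\le(\log T)^C$ for large $T$.

Next put $Z=y-p_2$ and $b_T=\sup_{[0,T]}|x-p_2|+1$. If $|Z_i|\ge b_T$, then $Z_iu_i=-\rho|Z_i|$. Otherwise $Z_iu_i\le\rho b_T$. Hence $Z\cdot u\le0$ when $|Z|\ge n^{3/2}b_T$. By (16) and Lemma 1(b), $|y|\le Cb_T$ on $[0,T]$.

The response is therefore global, and $F=O((\log t)^C)=o(\rho(t))$ almost surely. Theorems 1(a) and 2(a) both apply. Since $\log N(t)\sim(1+2\beta)\log t$, they give (17).

For any other controller, $F=o(\rho)$ almost surely on the event that the error is bounded, by the bound on the drive. Theorem 2(a) applies on that event. □

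The Lorenz field $(s(x_2-x_1),\ rx_1-x_2-x_1x_3,\ x_1x_2-bx_3)$ with $s,r,b>0$ satisfies (16) with $p=(0,0,s+r)$, because
$$(x-p)\cdot f(x)=-sx_1^2-x_2^2-bx_3(x_3-s-r).$$
For constant $h$ the drive is global by the argument of Section 4.1. Two such Lorenz systems, even with different parameters, are thus synchronized at the optimal rate by a controller that knows neither the parameters, the order nor the noise intensity.

## 5. Conclusions

For orders between $1/2$ and $1$, we have found the exact gain conditions for mean-square and almost sure synchronization under persistent white noise. For constant noise intensity and regular gains, we have also found the least almost sure error envelope with its exact constant. A memoryless sliding mode controller attains it.

In mean square the order $\rho^{1-2\alpha}$ is optimal, but the best constant is not determined here. When the noise intensity varies between $\sigma_0$ and $\sigma$, the gain conditions and rates remain exact, while the two almost sure constants differ by the factor $(\sigma/\sigma_0)^{2\alpha}$.
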